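# Optimal Pricing with Production Costs

Claude

*Autonomous unpublished manuscript*

**Abstract**

A seller who can produce more of her goods at increasing marginal cost faces an online sequence of buyers with arbitrary combinatorial valuations. Blum, Gupta, Mansour and Sharma showed that posted item prices approximate the optimal welfare up to a factor $\alpha$ and an additive loss $\beta$. Huang and Kim found the best $\alpha$ for divisible goods with smooth item-by-item costs.

We determine all pairs $(\alpha,\beta)$ achievable by deterministic online algorithms, for arbitrary non-decreasing cost curves and indivisible goods. Posted item prices achieve every such pair. For randomized algorithms we determine the optimal loss per item as the number of items grows. We also allow an arbitrary monotone convex *joint* cost. There the optimal ratio is the best constant in Doob's maximal inequality for the conjugate of the cost, and deterministic item prices come arbitrarily close to it. As consequences, we show that the $2^{O(d\log d)}$ additive loss known for degree-$d$ costs is necessary, and we improve the known profit guarantee.

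# 1 Introduction

Many resources are neither fixed in supply nor free to copy. More can be obtained, but each unit costs at least as much as the last. Blum, Gupta, Mansour and Sharma (2011) modeled the sale of such resources as an online combinatorial auction. The seller posts item prices, an arriving buyer takes her favorite bundle, and the seller then revises the prices. Their welfare guarantees have the form

$$W(\mathsf{alg})\ \ge\ \frac{W(\mathsf{opt})-\beta}{\alpha}.\tag{1}$$

The ratio $\alpha$ is constant for linear, polynomial and logarithmic marginal costs. It is logarithmic for arbitrary curves when an estimate of the largest value is available. The loss $\beta$ is roughly the cost of the first few copies of every item.

Huang and Kim (2015) characterized the best ratio for divisible goods with strictly convex, differentiable costs. Under further conditions they carried it over to indivisible goods, losing a factor $1+\epsilon$. Their characterization leaves $\beta$ free, although $\beta$ grows with the number of items and may exceed the optimal welfare. It also requires the cost to be a sum over items, which fails when goods share a machine or a power supply. This paper addresses both limitations.

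## 1.1 Our Results and Techniques

Our first result settles the deterministic problem in the model of Blum et al. For each curve $c$ and ratio $\alpha$, a one-line recursion defines a number $\beta_c(\alpha)$. A deterministic online algorithm satisfying (1) exists *if and only if* $\beta\ge\sum_i\beta_{c_i}(\alpha)$, and the recursion itself supplies the prices (Theorem 3.2). The curves may jump or become infinite, and a bound on the values may or may not be given.

Section 4 drops the assumption that costs add over items. Let $C$ be any finite, monotone, convex function of the production vector, and let $C^*$ be its conjugate. The optimal ratio is the infimum of those $\alpha$ for which

$$\mathbb E\,C^*\big(\max_t M_t\big)\ \le\ \alpha\,\mathbb E\,C^*(M_T)+O(1)$$

holds for all non-negative vector martingales, with the maximum taken coordinatewise (Theorem 4.2). The lower bound holds for randomized algorithms that see the valuations. The upper bound uses deterministic item prices and sees only the purchases. For item-by-item costs, we further show that any ratio achievable with randomization is achieved *exactly* by deterministic prices (Theorem 4.3). This removes the regularity conditions and the factor $1+\epsilon$ from the result of Huang and Kim.

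Randomization can still reduce the additive loss, and Section 5 determines by how much. As the number of items grows, the optimal loss per item is given by the same martingale inequality, with the algorithm's cost $C(x)$ replaced by $\mathbb E\,C(\mathrm{Poisson}(x))$ (Theorem 5.1). For $c(k)=k^d$ and ratio of order $d$, Blum et al. left the loss per item between $\Omega(2^d/d)$ and $2^{O(d\log d)}$. We show that it is $\Theta(d)^{d+1}$, even for randomized algorithms, and we give the trade-off for larger ratios (Theorem 5.3).

Section 6 treats profit. Blum et al. combine a welfare ratio $\rho$ and a single-buyer ratio $\mu$ into a profit ratio $2\rho+8\mu$. With our prices the profit ratio is the *maximum* of the welfare ratio and one logarithmic term.

Some questions remain open. For joint costs, we do not claim an efficient algorithm, or that the infimum ratio is attained. The optimal randomized loss is found only for many items and unbounded values, and the mechanism attaining it sells lotteries.

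## 1.2 Related work

The pricing of limited supply goes back to Bartal et al. (2003). Sang et al. (2026) describe the whole family of optimal fractional pricing rules for smooth costs of bounded elasticity. For a single item with values in a known interval, Tan et al. (2023) give optimal deterministic thresholds, and Jazi et al. (2025) study randomized prices. Our recursion is of the same kind as theirs. It makes the Structural Lemma of Blum et al. tight at every copy, as the differential equation of Huang and Kim does for divisible goods.

Joint costs were studied by Chan et al. (2015), Buchbinder et al. (2014) and Azar et al. (2016), under assumptions such as a monotone gradient. For convex polynomials with non-negative coefficients, they obtain ratios linear in the degree. Ray et al. (2020) optimize a surrogate cost, and they account for the delay in posted prices as we do in Section 4.3.

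Kesselheim et al. (2026) derive algorithms for fractional online problems from Doob-type inequalities, including vector-valued ones, by a minimax argument. That connection is theirs. Theorem 4.2 gives an exact equivalence for our auction and realizes it by deterministic item prices. Its potential function follows the method of Burkholder (1991), which Beiglböck and Nutz (2014) use for pathwise inequalities and Foster et al. (2018) use for online learning.

Poisson variables govern the offline rounding loss for convex costs (Makarychev and Sviridenko, 2014). Our hidden partitions are similar in spirit to lower bounds for online set packing (Emek et al., 2012).

# 2 Model, Notation, and Definitions

There are $n$ items. The $k$th copy of item $i$ costs $c_i(k)\in[0,\infty]$, where $c_i$ is non-decreasing and $c_i(1)<\infty$. Write $C_i(k)=\sum_{j\le k}c_i(j)$. Buyer $b$ has an arbitrary real valuation $v_b$ on sets of items, with $v_b(\emptyset)=0$. The welfare $W$ of an allocation is its total value minus its production cost. The optimal allocation $\mathsf{opt}$ uses $\lambda_i$ copies of item $i$. The number $m$ of buyers is not known in advance.

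Under posted prices, buyer $b$ takes a bundle of maximum utility, and $u_b\ge0$ denotes that utility. A general *online algorithm* sees $v_b$ on arrival and allocates any bundle it likes. A randomized algorithm faces a sequence fixed in advance, and $W(\mathsf{alg})$ then denotes its expected welfare.

The seller knows a bound $Z\in(0,\infty]$ such that

$$v_b(S)-\sum_{i\in S}c_i(1)\le Z\qquad\text{for all } b \text{ and } S.$$

Taking $Z=\infty$ means that nothing is known. Put $Z_i=Z+c_i(1)$. For $\alpha\ge1$ and $0\le\beta<\infty$, an algorithm is *$(\alpha,\beta)$-competitive* if (1) holds on every such sequence.

An *$i$-buyer of value $w$* has value $w$ for every set containing $i$, and value zero otherwise. She is allowed when $w\le Z_i$. In lower bounds we ignore unwanted items given to a buyer, which can only favor the algorithm.

Finally, define

$$A_i(p)=\sum_{k\ge1}(p-c_i(k))^+=\sup_{y\in\mathbb N}\,\big(py-C_i(y)\big).$$

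This function is non-decreasing and lower semicontinuous. It satisfies $A_i(c_i(1))=0$, and $A_i(p')\ge A_i(p)+p'-p$ for $p'\ge p\ge c_i(1)$.

## 2.1 Structural Lemma

Let $\pi_i(k)\in[0,\infty]$ be the price of copy $k$ of item $i$, and let $\mathsf{profit}_i(x)=\sum_{k\le x}(\pi_i(k)-c_i(k))$. We need a form of the Structural Lemma of Blum et al. in which prices are capped at $Z_i$.

**Lemma 2.1.** *Let each $\pi_i$ be non-decreasing, with $\pi_i(1)\ge c_i(1)$ if $Z<\infty$. Suppose that*

$$A_i\big(\min\{\pi_i(x+1),Z_i\}\big)\le\beta_i+\alpha\,\mathsf{profit}_i(x)\tag{2}$$

*for every $x\ge0$ such that $\pi_i(1),\dots,\pi_i(x)$ are finite. Then these prices are $(\alpha,\sum_i\beta_i)$-competitive.*

*Proof.* Let $x_i$ copies of item $i$ be sold, and put $P_i=\min\{\pi_i(x_i+1),Z_i\}$. We claim that for all $b$ and $S$,

$$v_b(S)\le u_b+\sum_{i\in S}P_i.\tag{3}$$

If no final price in $S$ exceeds its cap, this holds because $b$ could have bought $S$ for at most $\sum_{i\in S}P_i$. Otherwise $\sum_{i\in S}P_i\ge Z+\sum_{i\in S}c_i(1)\ge v_b(S)$.

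Summing (3) over the bundles of $\mathsf{opt}$ gives $W(\mathsf{opt})\le\sum_bu_b+\sum_iA_i(P_i)$. Since $W(\mathsf{alg})=\sum_bu_b+\sum_i\mathsf{profit}_i(x_i)$ and $\alpha\ge1$, the lemma follows from (2). □

# 3 Arbitrary Increasing Cost Curves

## 3.1 Algorithm

The algorithm prices every copy as high as (2) permits. Fix $\alpha$, an item with curve $c$ and cap $Z_i$, and a number $\beta\ge0$. Set $R_0=\beta$, and for $k=1,2,\dots$ do the following.

1. If $A(Z_i)\le R_{k-1}$, give copy $k$ and all later copies the price $\infty$, and stop.
2. Otherwise set $\pi(k)=\max\{p\ge c(1):A(p)\le R_{k-1}\}$. This maximum exists and is less than $Z_i$.
3. If $\pi(k)<c(k)$, declare *failure*. Otherwise set $R_k=R_{k-1}+\alpha(\pi(k)-c(k))$.

Call $\beta$ *sufficient* if the recursion never fails. In that case $R_k$ and $\pi(k)$ are non-decreasing, and (2) holds. Let $\beta_c(\alpha)$ be the infimum of the sufficient values, or $\infty$ if there are none. Its dependence on $Z$ is suppressed.

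## 3.2 Analysis

The key fact is that a failure of this one rule defeats every deterministic algorithm.

**Lemma 3.1.** *If $\beta$ is not sufficient, there is an $\epsilon>0$ such that every deterministic online algorithm for the item has a sequence on which $W(\mathsf{opt})-\alpha W(\mathsf{alg})\ge\beta+\epsilon$.*

**Theorem 3.2.** *For any non-decreasing curves $c_i$, any $Z\in(0,\infty]$ and any $\alpha\ge1$, a deterministic $(\alpha,\beta)$-competitive online algorithm exists if and only if*

$$\beta\ \ge\ \sum_{i}\beta_{c_i}(\alpha).$$

*In that case the prices of Section 3.1, started from $\beta_{c_i}(\alpha)$ for item $i$, are such an algorithm.*

Thus a deterministic seller gains nothing from seeing valuations, pricing bundles, or letting one item's price depend on the sales of another.

**Proof of Theorem 3.2:** If $\beta_c(\alpha)$ is finite, then it is sufficient. Otherwise Lemma 3.1 would rule out every loss below $\beta_c(\alpha)+\epsilon$, while Lemma 2.1 achieves losses arbitrarily close to $\beta_c(\alpha)$. Lemma 2.1 now gives the upper bound.

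Suppose that $\beta<\sum_i\beta_{c_i}(\alpha)$. For the items with $\beta_{c_i}(\alpha)>0$, choose $\beta_i'\in[0,\beta_{c_i}(\alpha))$ with $\sum_i\beta_i'\ge\beta$. Treat these items one after another, sending only $i$-buyers while treating item $i$. Given the earlier history, the algorithm is a deterministic single-item algorithm, so Lemma 3.1 applies with $\beta_i'$. Welfare adds over the items, and hence $W(\mathsf{opt})-\alpha W(\mathsf{alg})>\beta$. □

**Proof of Lemma 3.1:** Let the recursion fail at copy $k$. For $j\le k$ put $\epsilon_j=(2\alpha+2)^j\epsilon$ and $w_j=\pi(j)+\epsilon_j$. Take $\epsilon$ small enough that every $w_j\le Z_i$ and $w_k\le c(k)$. Note that $\epsilon_j-\alpha\sum_{l<j}\epsilon_l\ge2\epsilon$.

The function $A$ exceeds $R_{j-1}$ to the right of $\pi(j)$ and has slope at least one there. So $A(w_j)\ge R_{j-1}+\epsilon_j$. Choose $N$ such that, for each $j\le k$, some allocation to $N$ buyers of value $w_j$ has welfare at least $R_{j-1}+\epsilon_j-\epsilon$.

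In stage $j<k$, send buyers of value $w_j$ until one is served, and then begin stage $j+1$. If $N$ buyers in the stage are refused, end the sequence. In stage $k$, send $N$ buyers of value $w_k$ and end the sequence. Sales in stage $k$ cannot increase the welfare.

If the sequence ends in stage $j$, then

$$\beta+\alpha W(\mathsf{alg})\le R_{j-1}+\alpha\sum_{l<j}\epsilon_l\le R_{j-1}+\epsilon_j-2\epsilon\le W(\mathsf{opt})-\epsilon.\qquad\square$$

# 4 Joint Cost Functions

In Sections 4 and 5, $Z=\infty$ and all costs are finite. A *joint cost* is a convex, non-decreasing function $C:\mathbb R_+^n\to\mathbb R_+$ with $C(0)=0$. Producing the integer vector $x$ costs $C(x)$. The conjugate of $C$ is

$$C^*(p)=\sup_{x\ge0}\big(\langle p,x\rangle-C(x)\big),\qquad p\ge0.$$

It is non-negative, non-decreasing and lower semicontinuous, with $C^*(0)=0$. Cost curves give the special case $C(x)=\sum_iC_i(x_i)$, with $C_i$ interpolated linearly, and then $C_i^*=A_i$.

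## 4.1 Intuition

Suppose buyers are plentiful and the market values of the items follow a martingale. In hindsight, the seller would sell each item at its highest value. An online seller does no better in expectation than waiting and selling at the final values. So a competitive algorithm yields a maximal inequality. We will show that a maximal inequality also yields prices.

A *martingale* here is a sequence $M=(M_0,\dots,M_T)$ in $\mathbb R^n_+$, on a finite probability space, with $M_0$ constant. Let $M^{\max}$ be its coordinatewise maximum. For joint costs $G$ and $F$, define

$$\Delta_\alpha(G,F)=\sup_M\ \mathbb E\big[G^*(M^{\max})-\alpha F^*(M_T)\big].$$

Here and below, $M$ ranges over martingales with $\mathbb E F^*(M_T)<\infty$. Write $\Delta_\alpha(C)=\Delta_\alpha(C,C)$, and let

$$\alpha^*(C)=\inf\{\alpha\ge1:\Delta_\alpha(C)<\infty\}.$$

We allow $F\ne G$ for use in Section 5.

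## 4.2 Algorithm

For a production vector $x$ and a price vector $p$, define

$$J(M;x,p)=\alpha\langle M_0,x\rangle+\mathbb E\big[G^*(p\vee M^{\max})-\alpha F^*(M_T)\big],\qquad \Phi(x,p)=\sup_MJ(M;x,p),$$

where $\vee$ is the coordinatewise maximum. Then $\Phi(0,0)=\Delta_\alpha(G,F)$.

The function $F(x^+)$ is convex, finite and non-decreasing on $\mathbb R^n$, so $F$ has a subgradient $w\ge0$ at $x$. The constant martingale $w$ shows that $\Phi(x,p)\ge\alpha F(x)+G^*(p)$.

**Lemma 4.1** (Price update). *If $\Phi(x,p)<\infty$ and $z\in\mathbb R^n_+$, then there is a price vector $p'\ge p$ with*

$$\Phi(x+z,p')\le\Phi(x,p)+\alpha\langle p',z\rangle.$$

Suppose that $\Delta_\alpha(G,F)<\infty$. Start from $x_0=p_0=0$ and apply the lemma to increments $z_1,z_2,\dots$ in turn. This gives prices $p_0\le p_1\le\cdots$, with $p_t$ determined by $z_1,\dots,z_t$, such that $x_t=z_1+\dots+z_t$ satisfies

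$$\alpha F(x_t)+G^*(p_t)\le\Delta_\alpha(G,F)+\alpha\sum_{s\le t}\langle p_s,z_s\rangle.\tag{4}$$

The algorithm takes $F=G=C$. It offers $p_{t-1}$ to buyer $t$, and lets $z_t\in\{0,1\}^n$ be her purchase.

## 4.3 Analysis

**Theorem 4.2.** *Let $C$ be any joint cost and let $\alpha\ge1$.*

*(a) If $\Delta_\alpha(C)<\infty$, then for every $\delta\in(0,1)$ the prices of Section 4.2 satisfy*

$$\alpha W(\mathsf{alg})\ge(1-\delta)W(\mathsf{opt})-\delta\,C(\alpha\mathbf 1/\delta)-\Delta_\alpha(C).$$

*(b) If a randomized online algorithm is $(\alpha,\beta)$-competitive, then $\alpha\ge\alpha^*(C)$. If $C$ comes from cost curves, then also $\Delta_\alpha(C)\le\beta$.*

*Hence the infimum of the achievable ratios is $\alpha^*(C)$, both for deterministic item prices and for randomized online algorithms.*

**Proof of Theorem 4.2:** (a) Let $P=p_m$. Since $z_t\le\mathbf 1$ and prices only rise,

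$$\sum_t\langle p_t-p_{t-1},z_t\rangle\le\langle P,\mathbf 1\rangle.$$

The revenue is $\sum_t\langle p_{t-1},z_t\rangle$, so (4) gives

$$\alpha W(\mathsf{alg})\ge\alpha\sum_bu_b+C^*(P)-\alpha\langle P,\mathbf 1\rangle-\Delta_\alpha(C).$$

Evaluate the supremum defining $C^*(P)$ at $(1-\delta)\lambda+\alpha\mathbf 1$. By convexity,

$$C^*(P)-\alpha\langle P,\mathbf 1\rangle\ge(1-\delta)\big(\langle P,\lambda\rangle-C(\lambda)\big)-\delta\,C(\alpha\mathbf 1/\delta).$$

As in (3), $W(\mathsf{opt})\le\sum_bu_b+\langle P,\lambda\rangle-C(\lambda)$. The last three inequalities prove (a).

(b) Sample a path of a martingale $M$. In phase $t$, for each item $i$, send $N$ $i$-buyers of value $M_{t,i}$. Let $z_t$ count, item by item, the buyers served in phase $t$, and let $x=\sum_tz_t$.

The vector $z_t$ depends only on $M_0,\dots,M_t$ and the algorithm's coins. Hence $\mathbb E\langle M_t,z_t\rangle=\mathbb E\langle M_T,z_t\rangle$, and

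$$\mathbb E\,W(\mathsf{alg})\le\mathbb E\big[\langle M_T,x\rangle-C(x)\big]\le\mathbb E\,C^*(M_T).$$

The optimum can sell each item in its best phase. Letting $N\to\infty$ gives

$$\mathbb E\sup_{y\in\mathbb N^n}\big(\langle M^{\max},y\rangle-C(y)\big)\le\alpha\,\mathbb E\,C^*(M_T)+\beta.$$

For cost curves, the inner supremum equals $C^*(M^{\max})$. In general, for real $x\ge0$ take $y=\lceil(1-\delta)x\rceil\le(1-\delta)x+\mathbf 1$. Convexity then shows that the supremum is at least $(1-\delta)C^*(M^{\max})-\delta C(\mathbf 1/\delta)$. Thus $\Delta_{\alpha/(1-\delta)}(C)<\infty$ for every $\delta\in(0,1)$. □

It remains to construct the price update.

**Proof of Lemma 4.1:** Take two martingales $M,M'$ and $\epsilon\in(0,1)$. Form a martingale that starts at $(1-\epsilon)M_0+\epsilon M_0'$, then follows $M$ with probability $1-\epsilon$ and $M'$ otherwise. On the second branch, its maximum is at least $(1-\epsilon)M_0$. Therefore, for every $y\ge0$,

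$$\Phi(y,p)\ge(1-\epsilon)J(M;y,p)+\epsilon\,J\big(M';y,\,p\vee(1-\epsilon)M_0\big).\tag{5}$$

First use (5) with $y=x$, $M'=0$ and $\epsilon=\frac12$. It gives $J(M;x,p)\le2\Phi(x,p)-G^*(M_0/2)$. Also,

$$G^*(M_0/2)\ge\langle M_0,\alpha z+\mathbf 1\rangle-G(2\alpha z+2\cdot\mathbf 1).$$

Together these yield

$$J(M;x+z,p)\le2\Phi(x,p)+G(2\alpha z+2\cdot\mathbf 1)-\langle M_0,\mathbf 1\rangle.$$

So $\Phi(x+z,p)$ is finite, and a maximizing sequence $M^{(k)}$ for it has bounded starting points. Pass to a subsequence with $M^{(k)}_0\to w$, and set $p'=p\vee w$. Then

$$\Phi(x+z,p)=\lim_k\big[J(M^{(k)};x,p)+\alpha\langle M_0^{(k)},z\rangle\big]\le\Phi(x,p)+\alpha\langle p',z\rangle.$$

We finish by showing that raising $p$ to $p'$ does not increase the potential. Use (5) with $y=x+z$, $M=M^{(k)}$ and any $M'$. The function $J(M';y,\cdot)$ is lower semicontinuous, so letting $k\to\infty$ gives

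$$J\big(M';y,\,p\vee(1-\epsilon)w\big)\le\Phi(y,p).$$

Letting $\epsilon\to0$ gives $J(M';y,p')\le\Phi(y,p)$. Since $M'$ was arbitrary, $\Phi(y,p')\le\Phi(y,p)$. □

## 4.4 Item-by-item costs

For cost curves, the factor $1-\delta$ can be removed.

**Theorem 4.3.** *If a randomized online algorithm is $(\alpha,\beta)$-competitive for finite curves $c_1,\dots,c_n$, then every $\beta_{c_i}(\alpha)$ is finite. Hence deterministic item prices achieve the same ratio $\alpha$. Moreover, every $c_i$ is polynomially bounded.*

*Proof.* Restrict the algorithm to one item. By Theorem 4.2(b), $\Delta=\Delta_\alpha(C)$ is finite. Apply (4) with every $z_t=1$, and put $S_k=\Delta/\alpha+\sum_{j\le k}p_j$. Then

$$A(p_k)+\alpha C(k)\le\alpha S_k\le\Delta+\alpha kp_k.\tag{6}$$

We first show that these prices stay comparable to the costs. Let $a=\lceil2\alpha\rceil$.

- Since $A(p_k)\ge kp_k-C(k)$, we have $kp_k\le\alpha S_k$. Hence $S_k\le(1+2\alpha/k)S_{k-1}$ for $k\ge a$. This gives $C(k)\le S_k=O(k^{2\alpha})$.
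- Put $L=(4a)^{2\alpha}$. The same recurrence gives $S_{4ak}\le LS_k$ for $k\ge a$. Therefore $p_{4ak}\le LS_k/k\le L(p_k+\Delta)$.
- Since $A(p_k)\ge ak(p_k-c(ak))$, inequality (6) gives $p_k\le2c(ak)+\Delta$.

Taking $k=\lfloor j/a\rfloor$, we conclude that $p_{2j}\le2L(c(j)+\Delta)$ for all $j\ge a^2$.

Now fix an integer $s\ge\max\{2L,a^2\}$ and set $\pi(j)=p_{j+s}$. For $k\ge s$,

$$p_{k+1+s}\le2L\big(c(k+1)+\Delta\big)\le C(k+1+s)-C(k)+2L\Delta.$$

Substituting this into (6) at index $k+1+s$ gives

$$A(\pi(k+1))\le\alpha(S_s+2L\Delta)+\alpha\,\mathsf{profit}(k).$$

The finitely many $k<s$ are covered by enlarging the constant. So (2) holds with a finite loss, and Theorem 3.2 gives $\beta_c(\alpha)<\infty$. □

# 5 Randomized Algorithms

We return to cost curves. By Theorem 4.3, we may assume that they are polynomially bounded. For a curve $c$, define

$$\widetilde C(x)=\mathbb E\,C(\mathrm{Poisson}(x)),\qquad \widetilde\beta_c(\alpha)=\Delta_\alpha(C,\widetilde C).$$

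The derivative $\widetilde C'(x)=\mathbb E\,c(\mathrm{Poisson}(x)+1)$ is non-negative and non-decreasing, so $\widetilde C$ is a joint cost on $\mathbb R_+$.

**Theorem 5.1.** *Let $\alpha\ge1$.*

*(a) If every $\widetilde\beta_{c_i}(\alpha)$ is finite, there is a mechanism that is truthful in expectation and $(\alpha,\sum_i\widetilde\beta_{c_i}(\alpha))$-competitive.*

*(b) Suppose that for each $n$, some randomized online algorithm is $(\alpha,\beta_n)$-competitive on $n$ items with common curve $c$. Then $\liminf_n\beta_n/n\ge\widetilde\beta_c(\alpha)$.*

In other words, when there are many items, no online method improves on solving a fractional problem and rounding each buyer independently.

## 5.1 The lottery algorithm

**Lemma 5.2.** *If $\widetilde\beta=\widetilde\beta_c(\alpha)$ is finite, there is a non-decreasing, right-continuous function $p:\mathbb R_+\to\mathbb R_+$ whose integral $P(x)=\int_0^xp$ satisfies*

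$$A(p(x))\le\widetilde\beta+\alpha\big(P(x)-\widetilde C(x)\big)\qquad\text{for all }x\ge0.\tag{7}$$

The seller keeps the vector $x$ of *expected* sales. A buyer may choose any lottery over bundles, with ties broken by a fixed rule. If the lottery contains item $i$ with probability $z_i$, it costs $\sum_i[P_i(x_i+z_i)-P_i(x_i)]$. The seller draws the bundle using fresh coins and adds $z$ to $x$. The buyer chooses from a menu that she cannot influence, so the mechanism is truthful in expectation.

**Proof of Theorem 5.1(a):** Let $u_b$ be the expected utility of buyer $b$. She could have mixed her lottery with a bundle $S$, in proportions $1-\epsilon$ and $\epsilon$. By the convexity of $P_i$, this would give her utility at least

$$(1-\epsilon)u_b+\epsilon\Big(v_b(S)-\sum_{i\in S}p_i(x_i+z_i+\epsilon)\Big).$$

This is at most $u_b$. Letting $\epsilon\to0$ gives $v_b(S)\le u_b+\sum_{i\in S}p_i(x_i+z_i)$. From now on let $x$ be the final vector. As in Lemma 2.1,

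$$W(\mathsf{opt})\le\sum_bu_b+\sum_iA_i(p_i(x_i)).$$

The number of copies of item $i$ sold is a sum of independent Bernoulli variables with total mean $x_i$. A convex function $\phi$ on $\mathbb N$ satisfies $\phi(k)\ge\phi(0)+k(\phi(1)-\phi(0))$, with equality for $k=0,1$. So replacing a Bernoulli variable by a Poisson variable of the same mean cannot reduce the expected cost. After replacing all of them, we obtain

$$W(\mathsf{alg})\ge\sum_bu_b+\sum_i\big(P_i(x_i)-\widetilde C_i(x_i)\big).$$

Now apply (7). □

**Proof of Lemma 5.2:** Apply (4) with $G=C$, $F=\widetilde C$ and all increments equal to $h\le1$. For $x>0$, put $p^h(x)=p_{\lceil x/h\rceil}$. Then

$$A(p^h(x))+\alpha\widetilde C(x)\le\widetilde\beta+\alpha\int_0^{h\lceil x/h\rceil}p^h\le\widetilde\beta+\alpha(x+1)p^h(x).$$

Use $A(p)\ge yp-C(y)$ with $y=\alpha(x+1)+1$. It gives $p^h(x)\le\widetilde\beta+C(y)$, uniformly in $h$. By Helly's selection theorem, $p^h$ converges pointwise to a non-decreasing function $p$ along some sequence $h\to0$.

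Lower semicontinuity and bounded convergence give (7) for $x>0$. The right side of (7) is continuous in $x$, so replacing $p(x)$ by its right limit gives (7) for all $x\ge0$. □

## 5.2 The lower bound

We use large bundles, among which a partition of the items is hidden. The optimum loads all items evenly. Any collection of bundles that avoids the hidden ones loads them binomially.

**Proof of Theorem 5.1(b):** We may assume that $\sup c>0$, since otherwise $\widetilde\beta_c(\alpha)=0$. Fix a scalar martingale $M$ with $\mathbb E\,\widetilde C^*(M_T)<\infty$. This forces $M_T\le\sup c$. We may replace $M$ by $\theta M$ and let $\theta\uparrow1$ at the end, so assume that $M_T<\sup c$.

*The instance.* Fix integers $K,L,D,Q\ge2$, and put $q=1/Q$. There is a phase for each $t=0,\dots,T$. Each phase has $K$ rounds, each round has $L$ steps, and each step has $D$ buyers. In every step, one buyer is independently and uniformly chosen to be *planted*.

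The items are the vectors $\omega$ with one coordinate $\omega_b\in\{1,\dots,Q\}$ for each buyer $b$. Let $n_0$ be their number. Buyer $b$ wants the set

$$S_b=\{\omega:\ \omega_b=1,\ \text{and }\omega_{b'}\ne1\text{ for every }b'\text{ planted in an earlier step of her round}\}.$$

If she belongs to phase $t$, she values every superset of $S_b$ at $(1-1/D)M_t|S_b|$, and all other sets at zero.

*The optimum.* The planted bundles of one round are disjoint and cover a fraction $1-(1-q)^L$ of the items. Put $\gamma=(1-1/D)(1-(1-q)^L)$. Serving the planted buyers of $y$ rounds in the best phase shows that

$$W(\mathsf{opt})\ge n_0\max_{0\le y\le K}\big(\gamma yM^{\max}-C(y)\big).$$

*The algorithm.* Let $\mathcal A$ be the set of buyers who are served and not planted. The decisions in a step are independent of which buyer in that step is planted. So the expected value collected from a buyer $b$ in phase $t$ equals

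$$\mathbb E\big[M_t|S_b|\,\mathbf 1_{b\in\mathcal A}\big]=\mathbb E\big[M_T|S_b|\,\mathbf 1_{b\in\mathcal A}\big],$$

where the equality is the martingale property. We charge the algorithm only for the bundles of $\mathcal A$.

Fix the whole outcome, pick an item $\omega$ uniformly at random, and condition on its planted coordinates. Buyers in $\mathcal A$ own distinct unplanted coordinates. So the number of them who receive $\omega$ has distribution $\mathrm{Bin}(h,q)$, where $h$ is determined by the conditioning. Hence $\mathbb E\,W(\mathsf{alg})\le n_0\,\mathbb E\,A_q(M_T)$, where

$$A_q(w)=\sup_{h\in\mathbb N}\big(whq-\mathbb E\,C(\mathrm{Bin}(h,q))\big).$$

*Taking limits.* For $n\ge n_0$, replace each item by $\lfloor n/n_0\rfloor$ distinct items that are always demanded together, and leave the rest unused. Let $n\to\infty$, and then let $K,L,D\to\infty$. We get

$$\liminf_n\beta_n/n\ge\mathbb E\,A(M^{\max})-\alpha\,\mathbb E\,A_q(M_T).$$

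It remains to show that $\limsup_{q\to0}A_q(w)\le\widetilde C^*(w)$ whenever $w<\sup c$. Put $c_q(x)=\mathbb E\,c(\mathrm{Bin}(\lfloor x/q\rfloor,q)+1)$, which is non-decreasing in $x$. Increasing $h$ by one raises the expected cost by $q\,c_q(hq)$. Therefore

$$A_q(w)=\int_0^\infty(w-c_q(x))^+\,dx,\qquad \widetilde C^*(w)=\int_0^\infty(w-\widetilde C'(x))^+\,dx.$$

By the Poisson limit and Fatou's lemma, $\liminf_{q\to0}c_q(x)\ge\widetilde C'(x)$ for every $x$. Choose $x_0$ with $\widetilde C'(x_0)>w$. For small $q$, the first integrand vanishes beyond $x_0$, and it is always at most $w$. The reverse Fatou lemma proves the claim. Taking the supremum over $M$ completes the proof. □

## 5.3 Polynomial production curves

**Theorem 5.3.** *Let $c(k)=k^d$, let $1\le K\le d$, and put $\alpha=8d\,e^{d/K}$. Then*

$$\lfloor K/48\rfloor^{d+1}\le\widetilde\beta_c(\alpha)\le\beta_c(\alpha)\le(2K)^{d+1}.$$

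Both losses are non-increasing in $\alpha$. So taking $K=d$ shows that the $2^{O(d\log d)}$ loss of Blum et al. at ratio $12d$ is necessary, even for randomized algorithms.

*Proof.* The middle inequality follows from Theorems 3.2 and 5.1(b).

For the upper bound, set $\pi(k)=(2u)^d$, where $u=k+K-1$. Then $A(\pi(1))\le(2K)^{d+1}$ and $\pi(k)\le2(\pi(k)-c(k))$. At most $2u+2\le4u$ copies cost less than $\pi(k+1)$. Hence

$$A(\pi(k+1))-A(\pi(k))\le4u\,\pi(k)\,(e^{d/u}-1)\le4d\,e^{d/K}\pi(k)\le\alpha(\pi(k)-c(k)).$$

Summing over $k$ gives (2).

For the lower bound, let $y=\lfloor K/48\rfloor$, and assume that $y\ge1$. Take $p$ from Lemma 5.2, and put $H(x)=y^{d+1}+\widetilde\beta+\alpha P(x)$. Since $A(p)\ge yp-y^{d+1}$, inequality (7) gives $H'\le(\alpha/y)H$ almost everywhere. It also gives $\alpha\widetilde C\le H$. At $x=yd/\alpha$, we obtain

$$\alpha\widetilde C(x)\le(y^{d+1}+\widetilde\beta)\,e^d.$$

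Let $j=8y$. Then $j\le K/6\le d/6$, $x\le d/384$, and $x/j=e^{-d/K}/64$. So

$$\Pr[\mathrm{Poisson}(x)=j]\ge e^{-x}(x/j)^j\ge\exp\Big(-\frac d{384}-\frac{d\ln64}{6}-\frac d6\Big)\ge e^{-d}.$$

Thus $\widetilde C(x)\ge e^{-d}(8y)^d$. Since $8>e^2$, we conclude that $y^{d+1}+\widetilde\beta\ge\alpha y^d\ge2y^{d+1}$. □

# 6 Profit Maximization

Let $Z<\infty$, allow arbitrary curves, and use the prices of Theorem 3.2. For each buyer, draw $\xi$ uniformly from $[0,1]$ and add the surcharge $\tau=Ze^{-\alpha\xi}$ to every item. This is a continuous version of the random uniform price of Balcan et al. (2008). Let $\ell_i=\min\{m,\ |\{k:c_i(k)\le Z_i\}|\}$.

**Theorem 6.1.** *For every $\alpha\ge1$ for which the $\beta_{c_i}(\alpha)$ are finite, the expected profit is at least*

$$\frac1\alpha\Big(W(\mathsf{opt})-\sum_i\beta_{c_i}(\alpha)-Ze^{-\alpha}\sum_i\ell_i\Big).$$

If $Z\le W(\mathsf{opt})/\epsilon$ and $\alpha\ge\ln(2\sum_i\ell_i/\epsilon)$, the last term is at most $W(\mathsf{opt})/2$. Beyond that threshold, profit has essentially the best deterministic welfare guarantee.

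*Proof.* Put $\tau_0=Ze^{-\alpha}$, and condition on the history before buyer $b$. Let $u_b(\tau)$ be her utility and $S_\tau$ her purchase under surcharge $\tau$. The function $u_b$ is convex and piecewise linear, with slope $-|S_\tau|$ almost everywhere, and $u_b(Z)=0$. The surcharge has density $1/(\alpha\tau)$ on $[\tau_0,Z]$. Hence

$$\alpha\,\mathbb E\big[\tau|S_\tau|\big]=\int_{\tau_0}^Z|S_\tau|\,d\tau=u_b(\tau_0).$$

The proof of (3) gives $v_b(S)\le u_b(\tau_0)+\sum_{i\in S}(P_i+\tau_0)$. By (2), every run therefore satisfies

$$W(\mathsf{opt})\le\sum_bu_b(\tau_0)+\tau_0\sum_i\lambda_i+\sum_i\big(\beta_{c_i}(\alpha)+\alpha\,\mathsf{profit}_i(x_i)\big).$$

We have $\lambda_i\le\ell_i$. Indeed, if $c_i(\lambda_i)>Z_i$, then removing a buyer who holds item $i$ would improve $\mathsf{opt}$. The seller's profit is $\sum_i\mathsf{profit}_i(x_i)$ plus the surcharges, so taking expectations proves the theorem. □

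# A Some Illustrative Examples

## A.1 Linear and polynomial costs

Take $c(k)=k$, $Z=\infty$, $\alpha=4$ and $\beta=2$. The recursion of Section 3.1 gives $R_k=2(k+1)^2$ and $\pi(k)=2k+\frac12$. So adding one half to the twice-the-index prices of Blum et al. gives $W(\mathsf{alg})\ge(W(\mathsf{opt})-2n)/4$.

For $c(k)=k^d$ with $d\ge1$, the optimal fractional ratio is $\alpha=(d+1)^{1+1/d}$ (Huang and Kim, 2015). This is also the sharp constant in Doob's inequality for the power $1+1/d$. The prices $\pi(k)=(d+1)(k+d)^d$ attain it exactly. Indeed, $A(p)\le\frac d{d+1}p^{1+1/d}$, and so

$$\frac{A(\pi(k+1))}{\alpha}\le\frac d{d+1}k^{d+1}+d(d+1)k^d+o(k^d),$$

whereas

$$\mathsf{profit}(k)=\frac d{d+1}k^{d+1}+\Big(d(d+1)+\frac d2\Big)k^d+o(k^d).$$

Hence (2) holds with a finite loss.

## A.2 Joint costs without a monotone gradient

Let $C(x)=\|x\|^d/d$, where $d>1$ and the norm is monotone in the absolute values of the coordinates. Then $C^*(p)=\|p\|_*^q/q$, where $q=d/(d-1)$ and $\|\cdot\|_*$ is the dual norm. By scaling, $\alpha^*(C)$ is the best constant in

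$$\mathbb E\|M^{\max}\|_*^q\le\alpha\,\mathbb E\|M_T\|_*^q.$$

When $\|\cdot\|_*$ is an $\ell_s$ norm with $1<s<\infty$, this inequality holds with a constant depending only on $q$ and $s$ (Hytönen et al., 2016, Section 3.2). So item prices achieve a ratio independent of $n$ for the cost $\|x\|_r^d$, for all $1<d,r<\infty$. This includes the range $d<r$, where the gradient is not monotone.

In general, no bound in terms of $d$ alone is possible. The following iteration is modeled on that of Qiu (2012). Define dual norms on $\mathbb R^{3^k}$ by $\|w\|_{(0)}=|w|$ and

$$\|(w',w'',w''')\|_{(k+1)}=\max\big\{\|w'\|_{(k)}+\|w''\|_{(k)},\ \|w'''\|_{(k)}\big\}.$$

We build martingales with $\|M_T\|_{(k)}=1$ and $\mathbb E\|M^{\max}\|_{(k)}\ge(5/4)^k$. For $k=0$, take the constant $1$.

For the inductive step, take three independent copies $M',M'',M'''$ and a fair bit $\xi$. Consider the martingale that ends at $(\xi M'_T,(1-\xi)M''_T,M'''_T)$, in which $M'$ is revealed first, then $\xi$, and then the other two copies. Its final norm is $1$. Given $\xi=0$, the first two blocks make the expected norm of its maximum at least $(\frac12+1)(5/4)^k$. Given $\xi=1$, the third block makes it at least $(5/4)^k$. The average is $(5/4)^{k+1}$.

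With $d=2$ and $n=3^k$, Jensen's inequality and Theorem 4.2 show that every online algorithm has ratio at least $(25/16)^k\ge n^{0.4}$.
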